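\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{clm}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\pr}{pr}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
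\newcommand{\cW}{\mathcal W}
\newcommand{\bw}{{\textstyle\bigwedge}}

\begin{document}

\title[Regularity of surfaces in positive characteristic]
{The Eisenbud--Goto bound for smooth surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N05; Secondary 13D02, 14F17, 14G17}
\keywords{Castelnuovo--Mumford regularity, Eisenbud--Goto conjecture,
generic projection, Kodaira vanishing}

\begin{abstract}
Let $X$ be a smooth nondegenerate projective surface of degree $d$ and
codimension $e$. In characteristic zero, Lazarsfeld deduced the
Eisenbud--Goto bound $\reg(X)\le d-e+1$ from the Kodaira vanishing theorem.
In this paper, we prove the same bound in every characteristic $p>0$, with no
vanishing hypothesis, provided that the $(p+3)$-secant lines of $X$ sweep out
a set of dimension at most three. For an arbitrary smooth surface we obtain
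$\reg(X)\le d-e+1+\max\{0,\mu-p-2\}$, where $\mu$ is the maximal length of a
fiber of a general projection to $\PP^3$. We also construct, for every $p$,
surfaces with $H^1(\cO_X(-1))\ne0$ to which the sharp bound applies.
\end{abstract}

\maketitle

\section{Introduction}

The Castelnuovo--Mumford regularity $\reg(X)$ of a variety $X\subset\PP^r$
with ideal sheaf $\cI_X$ is the least integer $n$ such that
$H^i(\cI_X(n-i))=0$ for all $i>0$. It bounds the degrees of the equations of
$X$ and of their syzygies. The smooth case of the conjecture of Eisenbud and
Goto \cite{EG} is the following.

\par\vspace{2mm}
{\bf Question.} Does a smooth nondegenerate variety $X\subset\PP^r$ of degree
$d$ and codimension $e$ over an algebraically closed field satisfy
\begin{equation}\label{EG}
\reg(X)\le d-e+1\,?
\end{equation}

\par\vspace{2mm}
For curves the answer is yes in every characteristic, by Gruson, Lazarsfeld
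and Peskine \cite{GLP}. For singular varieties \eqref{EG} is false \cite{MP},
even in dimension two \cite{HK}. For smooth surfaces, a bound of Pinkham
\cite{Pi} was sharpened as follows (see \cite{Kw}, \cite{Ni} for extensions of
the method to singular surfaces).

\begin{thm}[Lazarsfeld \cite{La}]
Every smooth nondegenerate complex projective surface satisfies \eqref{EG}.
\end{thm}

Our purpose is to treat surfaces in positive characteristic. Throughout, $k$ is
an algebraically closed field of characteristic $p>0$, and $X\subset\PP^r_k$
is a smooth irreducible nondegenerate surface of degree $d$, codimension $e$
and sectional genus $g$. Since \eqref{EG} is clear for hypersurfaces, we assume
$e\ge2$.

Lazarsfeld's proof rests on two facts: $H^1(\cO_X(-1))=0$, and the maximal
length $\mu(X)$ of a fiber of a general projection $X\to\PP^3$ is at most $3$.
Both fail in every positive characteristic (Examples \ref{ex:kod} and
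\ref{ex:herm}). We will remove the first requirement completely and relax the
second. Namely, we show in Theorem \ref{main} that
\[
\reg(X)\le d-e+1+\max\{0,\ \mu(X)-p-2\}.
\]
Hence \eqref{EG} holds unless the $(p+3)$-secant lines of $X$ sweep out a set
of dimension at least four (Theorem \ref{t:sec}). Such exceptional surfaces do
exist. For them we obtain only the displayed inequality, and \eqref{EG}
remains open.

We start from Lazarsfeld's construction. If the vanishing needed there fails,
we get a nonzero homomorphism from a vector bundle to $\Omega^1_X$; here we use
the classical relation between Kodaira vanishing and exact forms
(cf.~\cite{Mu}, \cite{Ray}). From this homomorphism we produce a regular
$1$-form vanishing on the scheme of pinch points, and we show that there is no
such form. Long fibers are handled by differentiating with respect to the
center of projection, in the spirit of the infinitesimal arguments of
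\cite{Ran} and the partial elimination ideals of \cite{Gr}.

\section{The generic projection and the sheaves $E_j$}

Put $m=d-e$ and $c=m-1$, and write $\Omega=\Omega^1_X$, $\omega=\omega_X$ and
$\cL=\omega(2)$. Let $z_0,\dots,z_r$ be the coordinates of $\PP^r$. Take
indeterminates $t_{il}$ and put
\[
K=k(t_{il}),\qquad x_i=\sum_{l=0}^r t_{il}z_l\quad(0\le i\le3).
\]
Until the end of the proof of Theorem \ref{van}, we extend scalars to the
perfect closure of $K$ without changing the notation. General lines and planes
are chosen over the algebraic closure. Let $W$ be the span of $x_0,\dots,x_3$
and $Y$ the span of $z_4,\dots,z_r$, so that $\dim Y=e-1$. Then $W$ defines a
finite morphism $f\colon X\to\PP:=\PP^3$, the {\em generic projection}.

\begin{lem}\label{proj}
Let $\cJ$ be the ideal sheaf of the diagonal in $X\times_\PP X$.
\begin{enumerate}
\item The differential $df$ is nowhere zero, and $f$ is birational onto its
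image.
\item Outside a finite subset of $\PP$, the fibers of $f$ are reduced of
length at most two, and two branches of $f(X)$ meet transversally.
\item $\cJ$ is an invertible sheaf on an integral curve $\Gamma$. The first
projection maps $\Gamma$ birationally onto a prime divisor $D\subset X$ of
degree $d(d-3)-2(g-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The vanishing of $df$ at a given point is a condition of codimension $6$ on
$(t_{il})$, so it does not occur. The smooth curve $X\cap\{x_3=0\}$ is
projected generically to the plane $\{x_3=0\}$. Hence it is mapped
birationally onto a nodal curve (\cite[IV, \S3]{Ha}), which has
$\binom{d-1}{2}-g$ nodes. This number is positive, since a smooth plane curve
is linearly normal. We obtain (1). The closed set where (2) fails misses a
plane, so it is finite.

Off the diagonal, $X\times_\PP X$ is a curve given locally by three equations
in $X\times X$. Near the diagonal, choose local coordinates $a,b$ on $X$ such
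that $a$ is pulled back from $\PP$. Then the equations have the form $a-a'$,
$(b-b')h_1$, $(b-b')h_2$, so that
$\cJ\cong\cO_{X\times X}/(a-a',h_1,h_2)$. Thus $\cJ$ is invertible on a
Cohen--Macaulay curve $\Gamma$. By (2), $\Gamma$ meets the diagonal in a finite
set, is generically reduced, and is birational onto $D$. For fixed points
$P\ne P'$ of $X$, the matrices $(t_{il})$ having rank at most one on
$\langle P,P'\rangle$ form an irreducible variety. So the incidence variety of
all such triples $(P,P',(t_{il}))$ is irreducible, and so is its generic fiber
over the space of matrices. Hence $\Gamma$ is integral. Finally, $\deg D$ is
twice the number of nodes.
\end{proof}

\begin{defn}
For $j\ge1$, put $A_j=\bigoplus_{i=0}^jS^iY\otimes\cO_\PP(-i)$. We denote by
$E_j$, $\cF_j$ and $Q_j$ the kernel, the image and the cokernel of the
multiplication map $A_j\to f_*\cO_X$. We put $G_j=E_j^\vee(-2)$.
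\end{defn}

By Lemma \ref{proj} (2), $Q_j$ has finite support. The sheaf $E_j$ is
reflexive, and
$\mathcal Ext^1(\cF_j,\cO_\PP)=\mathcal Ext^1(f_*\cO_X,\cO_\PP)=f_*\omega(4)$.
Hence we have an exact sequence
\begin{equation}\label{G}
0\to A_j^\vee(-2)\to G_j\to f_*\cL\to0,
\end{equation}
whose class is dual to $A_j\to f_*\cO_X$. In particular,
$c_1(G_1)=c_1(G_2)=c$, the rank of $G_1$ is $e$, and the rank $\rho$ of $G_2$
is at least $3$. The use of Frobenius for global generation in the next proof
follows \cite{Ke}.

\begin{prop}\label{frob}
Let $j=1$ or $2$.
\begin{enumerate}
\item $G_j$ is globally generated.
\item $H^2(E_j(n))=0$ for $n\ge m-1$, and $H^3(E_j(n))=0$ for $n\ge m-2$.
\item If $H^1(E_2(m))\ne0$, then there are a power $q\ge p$ of $p$ and a
nonzero homomorphism
\[
\Theta\colon\bw^{\rho-2}F_q^*f^*G_2\to\Omega(-q),
\]
where $F_q\colon X\to X$ is the $q$-th power Frobenius morphism.
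\end{enumerate}
\end{prop}

\begin{proof}
We omit the index $j$. Fix a power $q_0\ge p$ of $p$ with
$H^1(\omega(q_0))=0$, and write $F=F_{q_0}$. Let $\cN$ be the kernel of the
surjective trace map $(F_*\omega)(2)\to\cL$.

(1) Pulling back \eqref{G} by the trace, we get
\[
0\to A^\vee(-2)\to\widetilde G\to f_*(F_*\omega)(2)\to0
\]
and a surjection $\widetilde G\to G$ with kernel $f_*\cN$. The choice of $q_0$
gives $H^1(\widetilde G(-1))=0$. The connecting map
$H^2((F_*\omega)(-i))\to H^3(A^\vee(-i-4))$ is dual to
\[
H^0(A(i))\to H^0(\cO_X(i))\subset H^0((F_*\cO_X)(i)).
\]
This is bijective for $i=0$, and injective for $i=1$ since $X$ is
nondegenerate. Thus $H^2(\widetilde G(-2))=H^3(\widetilde G(-3))=0$. So
$\widetilde G$ is $0$-regular, and (1) follows.

(2) Put $U=H^0(\widetilde G)$, and let $\widetilde M\subset M$ be the kernels
of the maps from $U\otimes\cO_\PP$ to $\widetilde G$ and to $G$. By \eqref{G},
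$G$ has local projective dimension at most one, so $M$ is locally free. We show
that
\begin{equation}\label{lin}
\text{$M(1)$ is globally generated outside a set of dimension $\le1$.}
\end{equation}
Indeed, $\widetilde M(1)$ is $0$-regular, $M/\widetilde M=f_*\cN$, and
$H^0(\cN)\subset H^0(M)$. Since $f$ is birational onto its image, it suffices
to see that $H^0(\cN)$ generates $\cN$ generically. Take affine coordinates
$a,b$ of $\PP^r$ which form a separating transcendence basis on $X$. The forms
$a^ub^v\,da\wedge db$ with $0\le u,v<q_0$ and $u+v\le2q_0-3$ are a basis of the
generic stalk of the kernel of the trace. Their poles are bounded by $2q_0$
times the hyperplane section at infinity, so they are sections of $\cN$. This
proves \eqref{lin}.

It follows that $M$ splits on a general line into line bundles of degrees $0$
and $-1$. By Serre duality,
\begin{equation}\label{H3}
H^3(M(i))=0\quad(i\ge-2),\qquad H^3((D^2M)(-1))=0,
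\end{equation}
where $D^2M=(S^2M^\vee)^\vee$. Let $s+1$ be the rank of $G$, and consider the
complex
\[
D^2M\otimes\bw^{s-2}U\to M\otimes\bw^{s-1}U\to\bw^sU\otimes\cO_\PP
\to\bw^sG\to0.
\]
It is exact at the last two terms, and exact at the second term outside the
finite set where $G$ is not locally free. Outside the same set, the natural map
$\bw^sG\to G^\vee(c)=E(m+1)$ is an isomorphism. So every twist of this map is
surjective on $H^i$ for $i>0$. Let $Z$ be the kernel of
$\bw^sU\otimes\cO_\PP\to\bw^sG$. For $i\ge-2$ we have
$H^2((\bw^sG)(i))\subset H^3(Z(i))=0$, and for $i\ge-3$ we have
$H^3((\bw^sG)(i))=0$. This proves (2).

(3) Now $j=2$ and $s=\rho-1\ge2$. By \eqref{H3}, the map
$H^2(M(-1))\otimes\bw^{s-1}U\to H^2(Z(-1))$ is surjective. Since line bundles
on $\PP$ have no $H^1$ and $H^2$, this says that the product
\[
\bw^{s-1}U\otimes H^1(G(-1))\to H^1((\bw^sG)(-1))
\]
is surjective. By assumption there is a nonzero linear form $\phi$ on the
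target.

Put $\cB=F_*\cO_X/\cO_X$. Since $H^1(\cO_X(-q_0))=0$ and
$H^0(\cO_X)=H^0(F_*\cO_X)$, we obtain from \eqref{G} and Serre duality
\begin{align*}
H^0(\cB(-1))&\cong H^1(\cO_X(-1))\cong H^1(G(-1))^*,\\
H^0(\cB)&\hookrightarrow H^1(\cO_X)\cong H^1(G(-2))^*.
\end{align*}
These maps commute with multiplication by $W$. Therefore
$u\mapsto\phi(u\wedge{-})$ defines a nonzero homomorphism
$\theta\colon\bw^{s-1}U\otimes\cO_\PP\to f_*\cB(-1)$.

Let $\sum x_iu_i\in H^0(M(1))$ with $u_i\in U$, and let $u'\in\bw^{s-2}U$. The
section $\sum x_i\theta(u_i\wedge u')$ of $\cB$ corresponds to the linear form
$\xi\mapsto\phi((\sum x_iu_i)\wedge u'\wedge\xi)$ on $H^1(G(-2))$. This is
zero, because $\sum x_iu_i$ vanishes in $G(1)$. The sheaf $f_*\cB$ is pure of
dimension two, so \eqref{lin} implies that $\theta$ kills the image of
$M\otimes\bw^{s-2}U$. Thus $\theta$ induces a nonzero map
$\bw^{\rho-2}f^*G\to\cB(-1)$. Finally, $\cB$ is filtered by the sheaves
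$F_{q*}\cO_X/F_{(q/p)*}\cO_X$ with $p\le q\le q_0$, and the exterior derivative
embeds each of them in $F_{q*}\Omega$. We obtain $\Theta$ by adjunction.
\end{proof}

\section{A vanishing theorem and the bound for the regularity}

We will show that the homomorphism $\Theta$ cannot exist. The contradiction
will come from the following lemma.

\begin{lem}\label{form}
The map $H^0(\Omega)\to H^0(\Omega^1_{X/\PP})$ is injective.
\end{lem}

\begin{proof}
Let $\cP$ be the image of $W\otimes\cO_X$ in the sheaf of first order principal
parts of $\cO_X(1)$. It has rank three and contains the image of
$f^*\Omega^1_\PP(1)\to\Omega(1)$. So a nonzero element of the kernel gives a
nonzero section of $\cP(-1)$. Let $T\subset X\times\PP$ be the component of the
scheme of rank one quotients of $\cP$ which dominates $X$. We get a nonzero
section of $\cO_T(-1,1)$. But $\dim T=4$, so $T$ is covered by curves lying in
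fibers of $T\to\PP$, and $\cO_T(-1,1)$ has negative degree on them. This is a
contradiction.
\end{proof}

\begin{thm}\label{van}
We have $H^1(E_2(n))=0$ for every $n\ge m$.
\end{thm}

\begin{proof}
It suffices to treat $n=m$, because $E_2$ is then $(m+1)$-regular by
Proposition \ref{frob} (2). Suppose that $H^1(E_2(m))\ne0$, and take $q$ and
$\Theta$ as in Proposition \ref{frob} (3). Write $F=F_q$.

We delete finitely many points from $X$ whenever necessary, so that the
torsion-free sheaves below are locally free. Line bundles, their sections and
their maps to $\Omega$ extend uniquely over these points. Degrees are computed
on a hyperplane section, and we put $w=\deg\cL=2g-2+d$. Note that
\begin{equation}\label{det}
\text{if $\cG$ is globally generated, then
$\bw^i\cG\subset(\det\cG)^{\oplus N}$ for some $N$.}
\end{equation}
Applying this to $\Omega(2)$, we fix an embedding
$\Omega\subset\cL^{\oplus N}$.

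Since $G_2$ is globally generated, $H^0(\Omega(-q))\ne0$. Restricting to a
general hyperplane section and using its conormal sequence, we get
$2g-2\ge qd\ge2d$. Hence Lemma \ref{l:cast} gives
\begin{equation}\label{num}
d\le g-1,\qquad 4(g-1)<(c-e+2)d\le cd\le d(d-3).
\end{equation}

Put $\cG_j=F^*f^*G_j$. It is globally generated with determinant $\cO_X(qc)$.
Let $\cK_j$ be the kernel of the surjection $\cG_j\to\cL^q$ given by \eqref{G},
and let $\cA_j\subset\cK_j$ be the image of $F^*f^*(A_j^\vee(-2))$. Since
$f^*f_*\cL=\pr_{1*}\pr_2^*\cL$, where $\pr_1,\pr_2$ are the projections of
$X\times_\PP X$, we have
\[
\cK_1/\cA_1=\cK_2/\cA_2=F^*\cW,\qquad \cW=\pr_{1*}(\cJ\otimes\pr_2^*\cL).
\]
By Lemma \ref{proj}, $\cW$ is supported on $D$ and has length one at its
generic point. In particular $\cA_1$ has rank $e-1$. The kernel of
$f^*A_1^\vee\to f^*E_1^\vee$ contains the evaluation $f^*A_1\to\cO_X$, whose
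first component is $1$. Therefore $\cA_1\cong\cO_X(-q)^{\oplus(e-1)}$.

The inclusion $E_1\subset E_2$ induces a surjection $\pi\colon\cG_2\to\cG_1$.
Its kernel is a trivial bundle, and it induces the identity on $\cL^q$ and on
$F^*\cW$. Choose $y\in Y$ such that the section $v=\pr_2^*y-\pr_1^*y$ of
$\cJ(1)$ is nonzero. Multiplication by $y$ maps $E_1(-1)$ into $E_2$, and so
induces $\pi_y\colon\cG_2\to\cG_1(q)$. Put $\delta=\pi_y-y^q\pi$. Then $\delta$
maps $\cK_2$ into $\cK_1(q)$, and it induces on $F^*\cW$ the Frobenius
pull-back of the multiplication by $v$.

We regard $\Theta$ as a nonzero section $\sigma$ of
$\bw^2\cG_2\otimes\Omega(-qm)$, and use the exact sequence
\[
0\to\bw^2\cK_2\to\bw^2\cG_2\to\cK_2\otimes\cL^q\to0.
\]

\begin{clm}\label{c1}
The image $\bar\sigma$ of $\sigma$ in $\cK_2\otimes\cL^q\otimes\Omega(-qm)$ is
nonzero.
\end{clm}

\begin{proof}
Otherwise $\sigma$ gives a nonzero section of $\bw^2\cK_2\otimes\cL(-qm)$, that
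is, a nonzero map from $\bw^{\rho-3}\cK_2$ to $\cT=\det\cK_2\otimes\cL(-qm)$.
Here
\[
\deg\cT=-(q-1)w-qd\le-q(g-1+3d/2).
\]
Since $\cK_2$ is an extension of $\cK_1$ by a trivial bundle, there is a
nonzero map $\bw^a\cK_1\to\cT$ for some $0\le a\le e-1$.

Let $\Pi\subset\PP$ be a general plane and $C=f^{-1}(\Pi)$. By \eqref{G},
$H^0(G_1|_\Pi)=H^0(\cL|_C)$, and these sections generate $G_1|_\Pi$. Hence
$\cK_1|_C$ is a quotient of $F^*M_C$, where $M_C$ is the kernel of
$H^0(\cL|_C)\otimes\cO_C\to\cL|_C$. By Lemma \ref{l:ML}, $F^*\bw^aM_C$ is
filtered by line bundles of degree at least $-q(g+a)$. So
$\deg\cT\ge-q(g-1+e)$. This is impossible because $e<d$.
\end{proof}

By Claim \ref{c1}, there is a nonzero map $\cL^{-q-1}(qm)\to\cK_2$. Let $\cS_2$
be the saturation of its image. By $q\ge2$ and \eqref{num},
\begin{equation}\label{S}
\deg\cS_2\ge q(md-3w/2)=q\bigl(cd-3(g-1)-d/2\bigr)>0.
\end{equation}
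Hence $\pi(\cS_2)\ne0$. Let $\cS_1\subset\cK_1$ be its saturation, and put
$\cR=\cS_1\otimes\cS_2^{-1}$.

\begin{clm}\label{c2}
There is an injection $\iota\colon\cR(q)\to\Omega$.
\end{clm}

\begin{proof}
If $\cS_2\wedge\sigma\ne0$, then $\cS_2\otimes\cL^{-1}(qm)$ maps nontrivially
to $\bw^3\cG_2$. Its degree is at least $q(2cd-4(g-1))>qcd$, which contradicts
\eqref{det}. So $\cS_2\wedge\sigma=0$, and $\sigma$ is a section of
$\cS_2\otimes(\cG_2/\cS_2)\otimes\Omega(-qm)$. The map $\cG_2/\cS_2\to\cL^q$
factors through $\cG_1/\cS_1$. Thus, by Claim \ref{c1}, $\sigma$ has nonzero
image in $\cS_2\otimes(\cG_1/\cS_1)\otimes\Omega(-qm)$. Now $\cG_1/\cS_1$ is
globally generated with determinant $\cS_1^{-1}(qc)$. By \eqref{det} we obtain
a nonzero section of $\cR^{-1}\otimes\Omega(-q)$.
\end{proof}

\begin{clm}\label{c3}
$\delta(\cS_2)\subset\cS_1(q)$.
\end{clm}

\begin{proof}
Otherwise $e\ge3$, and $\pi\wedge\delta$ is a nonzero map
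$\cS_2^{2}(-q)\to\bw^2\cK_1$. Taking the exterior product with $e-3$ suitable
summands of $\cA_1$, we get a nonzero map $\cS_2^{2}(-q(e-2))\to\det\cK_1$. By
\eqref{S},
\[
2cd-6(g-1)-d-(e-2)d\le cd-w.
\]
This says $(c-e+2)d\le4(g-1)$, contrary to \eqref{num}.
\end{proof}

We now finish the proof. The restrictions of $\pi$ and $\delta$ to $\cS_2$ are
sections $0\ne\gamma\in H^0(\cR)$ and $\beta\in H^0(\cR(q))$. Let $s_1$
generate $\cS_1$ at the generic point $\eta$ of $D$. Its class $\bar s_1$ in
$(F^*\cW)_\eta\cong\cO_{X,\eta}/\mathfrak m_\eta^q$ is nonzero; otherwise
$\cS_1\subset\cA_1$, whereas $\deg\cS_1>0$. If $\tilde v\in\cO_X(1)_\eta$ lifts
$v$, then the description of $\pi$ and $\delta$ on $F^*\cW$ gives
$(\beta-\tilde v^q\gamma)\bar s_1=0$. Since $\Gamma$ is integral and birational
to $D$, we conclude that
\begin{equation}\label{rel}
\pr_1^*\beta=v^q\pr_1^*\gamma\quad\text{on the whole of $\Gamma$.}
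\end{equation}
By Claim \ref{c2} and \eqref{num}, $\deg\cR\le w-qd<2g-2<\deg D$. So $\gamma$
does not vanish identically on $D$, and \eqref{rel} shows that $\beta\ne0$. On
the other hand, $\cJ$ is an $\cO_\Gamma$-module and $v$ is a section of
$\cJ(1)$. Hence \eqref{rel} shows that $\beta$ annihilates
$\cJ/\cJ^2=\Omega^1_{X/\PP}$. Therefore $\iota(\beta)$ is a nonzero regular
$1$-form on $X$ whose image in $\Omega^1_{X/\PP}$ is zero. This contradicts
Lemma \ref{form}.
\end{proof}

It remains to pass from $\cF_2$ to $f_*\cO_X$. This step depends on the
following invariant.

\begin{defn}
We denote by $\mu(X)$ the maximal length of a geometric fiber of the generic
projection $f\colon X\to\PP^3$.
\end{defn}

\begin{thm}\label{main}
Let $X\subset\PP^r$ be a smooth nondegenerate surface of degree $d$ and
codimension $e\ge2$ over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
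\item If $\mu(X)\le p+2$, then $\reg(X)\le d-e+1$.
\item If $\mu(X)>p+2$, then $\reg(X)\le d-e+1+(\mu(X)-p-2)$.
\end{enumerate}
\end{thm}

\begin{proof}
From now on we work over $K$; the sheaves $E_j$ are defined over $K$, and the
vanishing statements above remain valid. By Proposition \ref{frob} (2),
\begin{equation}\label{HF}
H^1(\cF_1(i))=0\quad(i\ge m-1),\qquad H^2(\cF_1(i))=0\quad(i\ge m-2).
\end{equation}
Since $Q_1$ has finite support, the same holds for $\cO_X$. Put $\mu=\mu(X)$
and $n=m+\max\{0,\mu-p-2\}$. It suffices to show that $H^1(\cI_X(n))=0$.

Let $R$ be the homogeneous coordinate ring of $X$ over $k$. Suppose that $\phi$
is a nonzero $k$-linear form on $H^0(\cO_X(n))$ vanishing on $R_n$, and extend
it $K$-linearly. By Theorem \ref{van}, $H^0(\cF_2(n))\subset R_n\otimes K$. So
$\phi$ is induced by a linear form $\psi\ne0$ on $H^0(Q_2(n))$.

Let $B$ be the localization of $K[x_0,\dots,x_3]$ at the forms which vanish at
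no point of the support of $Q_1$. Let $P$ be the degree $n$ part of the
corresponding localization of $R\otimes K$, and put $P_j=B_{n-j}R_j$. Then
\[
P_1\subset P_2\subset\cdots,\qquad P=\bigcup_jP_j,\qquad P/P_j=H^0(Q_j(n)).
\]
We regard $\psi$ as a linear form on $P$ vanishing on $P_2$. The derivation
$\partial=\partial/\partial t_{il}$ of $K$ acts on $R\otimes K$, hence on $P$.
For $b\in B_{n-j}$ and $h\in R_j$, the chain rule gives
\begin{equation}\label{der}
\partial(bh)\equiv\frac{\partial b}{\partial x_i}\,z_lh\pmod{P_j}.
\end{equation}
In particular $\partial P_1\subset P_2$. Hence the $K$-linear form
$\partial\circ\psi-\psi\circ\partial$ vanishes on $P_1$. It also vanishes on
$H^0(\cO_X(n))$, because $\phi$ is defined over $k$. But these two spaces span
$P$ by \eqref{HF}. Therefore
\begin{equation}\label{flat}
\partial\circ\psi=\psi\circ\partial.
\end{equation}

Let $j\ge2$ be the largest integer with $\psi(P_j)=0$, and put $n'=n-j+1$. If
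$n'\ge m$, then Theorem \ref{van} and \eqref{HF} show that the sections of
$A_2(n')$ map onto $H^0((\cF_2/\cF_1)(n'))$. Multiplying by $R_{j-1}$, we get
$P_{j+1}\subset P_j+R_n\otimes K$, and $\psi$ vanishes on this space. This
contradicts the choice of $j$. So $j\ge n-m+2$, and hence
\begin{equation}\label{small}
\mu-j-1<p.
\end{equation}

Choose $h\in R_j$ and $l$ such that $\chi(b)=\psi(bz_lh)$ is a nonzero linear
form on $B_{n-j-1}$. It kills the annihilator of $Q_j$. By \eqref{der} and
\eqref{flat}, it also kills $\partial b/\partial x_i$ for all $b\in B_{n-j}$
and all $i$. Extend scalars to the algebraic closure of $K$, and take a point
$x\in\PP$ at which $\chi$ has a nonzero component. After dehomogenizing, we
obtain a nonzero linear form $\chi_x$ on $\cO_{\PP,x}$ which kills
$\Fitt_0(Q_j)_x$ and all partial derivatives with respect to the affine
coordinates. Let $I$ be the largest ideal contained in $\Ker\chi_x$. By the
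Leibniz rule, the proper ideal $I$ is stable under these derivations.
Consequently $I$ contains no element of order less than $p$.

On the other hand, forms of degree $j$ impose at least $\min\{s,j+1\}$
conditions on a scheme of length $s$. So the dimension $a$ of the fiber of
$Q_j$ at $x$ is at most $\max\{0,\mu-j-1\}$, and $a<p$ by \eqref{small}. Since
$df$ is nowhere zero, $f^{-1}(x)$ is locally defined in $X$ by two equations.
Hence for a general line $\ell$ through $x$ we have $f^{-1}(\ell)=f^{-1}(x)$
over a neighborhood of $x$. Thus $Q_j\otimes\cO_{\ell,x}$ is a sum of $a$
copies of the residue field, and $\Fitt_0(Q_j)\cO_{\ell,x}$ has order $a$. So
$\Fitt_0(Q_j)_x\subset I$ contains an element of order at most $a<p$. This
contradiction completes the proof.
\end{proof}

The next two examples show that both of the facts used in characteristic zero
can fail for surfaces covered by Theorem \ref{main} (1).

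\begin{ex}\label{ex:kod}
By \cite{Ray}, there is a smooth projective surface $S$ over $k$ with an ample
line bundle $\cH$ such that $H^1(\cH^{-1})\ne0$. Let $T$ be the total space of
$\cH^{\oplus10}$. The pull-back $\cH_T$ is ample and has tautological sections
$z_0,\dots,z_9$. For large $n$ prime to $p$, the sections of $\cH_T^n$ separate
all subschemes of length three. Ten general sections of $\cH_T^n$ define a
smooth surface which misses the zero section $S$ and is finite of degree
$n^{10}$ over $S$. Let $X$ be a connected component whose degree over $S$ is
prime to $p$. Then $\cO_S$ is a direct summand of the direct image of $\cO_X$,
so $H^1(\cH_X^{-1})\ne0$.

The subschemes of length three of $T\setminus S$ form a family of dimension
$36$. The map $T\setminus S\to\PP^9$ given by the $z_i$ is smooth. Hence those
subschemes which the $z_i$ do not separate have codimension $8$ in each
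isomorphism type. Since lying on our surface imposes $30$ conditions, none of
them lies on $X$. Thus the $z_i$ embed $X$ as a surface without trisecant
lines, and $H^1(\cO_X(-1))\ne0$. By Lemma \ref{sec} below, $\mu(X)\le3$. So
$X$ satisfies \eqref{EG} in its linear span.
\end{ex}

\begin{ex}\label{ex:herm}
Let $q>1$ be a power of $p$, let $a_0,\dots,a_4\in k$ be distinct, and let
$X\subset\PP^4$ be the smooth surface $\sum z_i^{q+1}=\sum a_iz_i^{q+1}=0$.
Every tangent line has contact of order at least $q$ with $X$. The projection
from a point $(b_0:\dots:b_4)$ ramifies along the nonempty set
$\sum b_iz_i^q=\sum a_ib_iz_i^q=0$. Hence $q\le\mu(X)\le q+1$. For $q=p\ge5$,
and for $q=4$ (where we know only $\mu(X)\ge4$), there are fibers of length
greater than three; for $q=p$ we are in case (1) of Theorem \ref{main}. For
$q\ge p+3$ we are in case (2), so this case occurs for every $p$. These
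particular surfaces satisfy \eqref{EG} in any case, being complete
intersections.
\end{ex}

\section{The case of few multisecant lines}

In this section we translate the condition $\mu(X)\le p+2$ into more familiar
terms. An {\em $s$-secant line} is a line $\ell\not\subset X$ such that
$\ell\cap X$ has length at least $s$.

\subsection{Secant lines and equations}

\begin{lem}\label{sec}
If $\mu=\mu(X)\ge4$, then the $\mu$-secant lines of $X$ sweep out a set of
dimension at least four.
\end{lem}

\begin{proof}
A general section of $X$ by a linear space of codimension two consists of $d$
points in linearly general position \cite{Rat}. Hence the trisecant lines form
a family of dimension at most $3$. Moreover, if $r\ge5$, the plane spanned by
three general points of $X$ meets $X$ in a scheme of length three.

Let $\Lambda$ be the center of the generic projection and $Z$ a fiber of length
$\mu$. Take $Z'\subset Z$ of length three, with linear span $L$. Then $\Lambda$
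meets $L$ in a hyperplane of $L$. If $L$ is a line, this is a condition of
codimension $3$ on $\Lambda$. If $L$ is a plane, then $r\ge5$ and it is a
condition of codimension $6$. The Hilbert scheme of three points on $X$ is
irreducible of dimension $6$. So in both cases $\Lambda$ is generic among the
centers satisfying this condition, and in the second case $Z'$ is a generic
triple. Thus $Z$ is cut out on $X$ by three general linear forms vanishing on
$L$. These generate the ideal sheaf of the finite curvilinear scheme $X\cap L$,
so $Z=X\cap L$. Since $\mu\ge4$, $L$ is a line. Hence a $\mu$-secant line meets
the generic linear space $\Lambda$ of codimension four.
\end{proof}

\begin{thm}\label{t:sec}
If the $(p+3)$-secant lines of $X$ sweep out a set of dimension at most three,
then $\reg(X)\le d-e+1$. In particular, this bound holds if $X$ is
set-theoretically defined by forms of degree at most $p+2$.
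\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{sec} and Theorem \ref{main} (1). In
the second situation there are no $(p+3)$-secant lines.
\end{proof}

\subsection{Surfaces of small degree}

\begin{prop}
If $12d<p^2+13p+48$, then $\reg(X)\le d-e+1$.
\end{prop}

\begin{proof}
Suppose that $\mu=\mu(X)\ge p+3$. By Lemma \ref{sec}, the forms of degree
$\mu-1$ vanishing on $X$ all vanish on a variety of dimension four. Hence
\[
\binom{\mu+3}{4}\le h^0(\cO_X(\mu-1))\le\sum_{i=0}^{\mu-1}(di+1)
=d\binom{\mu}{2}+\mu.
\]
This gives $12d\ge\mu^2+7\mu+18\ge p^2+13p+48$, a contradiction. So Theorem
\ref{main} (1) applies.
\end{proof}

\section{Appendix}

We collect two facts on curves which were used in the proof of Theorem
\ref{van}. Let $C$ be a smooth projective curve of genus $g$ over an
algebraically closed field.

\begin{lem}\label{l:cast}
Assume that $C\subset\PP^{e+1}$ is nondegenerate of degree $d$, where $e\ge2$.
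If $g\ge d+1$, then $4(g-1)<d(d-2e+1)$.
\end{lem}

\begin{proof}
Write $d-1=ae+\epsilon$ with $0\le\epsilon<e$. Castelnuovo's bound, which is
valid in every characteristic \cite{Rat}, says that
$2g\le a(d-1-e+\epsilon)$. If $e=2$, it gives $4(g-1)\le d(d-4)$, and we are
done. Let $e\ge3$. We have $2d\le2g-2<ad$, so $a\ge3$. It suffices to show
$2a\le d-2e+1$, that is, $(a-2)(e-2)+\epsilon\ge2$. This fails only if $a=e=3$
and $\epsilon=0$. But then $d=10$ and $g\le9$, contrary to the assumption.
\end{proof}

\begin{lem}[{cf.~\cite[\S1]{GLP}}]\label{l:ML}
Let $L$ be a line bundle on $C$ of degree at least $2g+1$, and let $M_L$ be the
kernel of $H^0(L)\otimes\cO_C\to L$. Then $M_L$ is filtered by line bundles, one
of degree $-g-1$ and the others of degree $-1$.
\end{lem}

\begin{proof}
A general line bundle $L_0$ of degree $g+1$ is nonspecial and generated by its
two sections, so $M_{L_0}=L_0^{-1}$. Since $\deg L-\deg L_0\ge g$, we can write
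$L=L_0(P_1+\dots+P_s)$. The bundles $L_i=L_0(P_1+\dots+P_i)$ are nonspecial and
globally generated, and $M_{L_i}/M_{L_{i-1}}\cong\cO_C(-P_i)$.
\end{proof}

\begin{thebibliography}{GLP}

\bibitem[EG]{EG} D. Eisenbud and S. Goto, \emph{Linear free resolutions and
minimal multiplicity}, J. Algebra \textbf{88} (1984), 89--133.

\bibitem[Gr]{Gr} M. Green, \emph{Generic initial ideals}, Six lectures on
commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 119--186.

\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, \emph{On a theorem
of Castelnuovo, and the equations defining space curves}, Invent. Math.
\textbf{72} (1983), 491--506.

\bibitem[HK]{HK} J. I. Han and S. Kwak, \emph{Surface counterexamples to the
Eisenbud--Goto conjecture}, arXiv:2210.07174.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in
Math. 52, Springer, 1977.

\bibitem[Ke]{Ke} D. S. Keeler, \emph{Fujita's conjecture and Frobenius
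amplitude}, Amer. J. Math. \textbf{130} (2008), 1327--1336.

\bibitem[Kw]{Kw} S. Kwak, \emph{Generic projection methods in Castelnuovo
regularity of projective varieties}, arXiv:math/9804114.

\bibitem[La]{La} R. Lazarsfeld, \emph{A sharp Castelnuovo bound for smooth
surfaces}, Duke Math. J. \textbf{55} (1987), 423--429.

\bibitem[MP]{MP} J. McCullough and I. Peeva, \emph{Counterexamples to the
Eisenbud--Goto regularity conjecture}, J. Amer. Math. Soc. \textbf{31} (2018),
473--496.

\bibitem[Mu]{Mu} D. Mumford, \emph{Pathologies III}, Amer. J. Math.
\textbf{89} (1967), 94--104.

\bibitem[Ni]{Ni} W. Niu, \emph{Castelnuovo--Mumford regularity bounds for
singular surfaces}, arXiv:1306.6535.

\bibitem[Pi]{Pi} H. Pinkham, \emph{A Castelnuovo bound for smooth surfaces},
Invent. Math. \textbf{83} (1986), 321--332.

\bibitem[Ran]{Ran} Z. Ran, \emph{The (dimension$+2$)-secant lemma}, Invent.
Math. \textbf{106} (1991), 65--71.

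\bibitem[Rat]{Rat} J. Rathmann, \emph{The uniform position principle for curves
in characteristic $p$}, Math. Ann. \textbf{276} (1987), 565--579.

\bibitem[Ray]{Ray} M. Raynaud, \emph{Contre-exemple au ``vanishing theorem'' en
caract\'eristique $p>0$}, C. P. Ramanujam---a tribute, Springer, 1978,
273--278.

\end{thebibliography}

\end{document}
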